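\documentclass[11pt,final]{article}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\xad}{x_\alpha^\delta}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Convergence suffices for convergence rates in $\ell^1$-regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
Flemming and Gerth obtained convergence rates for $\ell^1$-regularization with injective, weak*-to-weak continuous operators and asked whether injectivity can be dropped.
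We prove an error estimate for arbitrary bounded operators. Its only hypothesis is the compactness property which makes the method converge.
For weak*-to-weak continuous operators with any null space, the rate is $\cO(\delta)$ if and only if all norm minimizing solutions are sparse.
For non-sparse solutions, the variational source condition of Flemming and Gerth carries over exactly when an angle condition holds.
Without it, convergence can be arbitrarily slow for one fixed operator and exponentially decaying solutions.
\end{abstract}

\section{Setting and main theorem}

Throughout, $Y$ is a real Banach space, $A:\ell^1\to Y$ is a bounded linear operator and $y^\dagger\neq0$ lies in the range of $A$. A norm without subscript is the norm of $\ell^1$ or of its bidual $(\ell^\infty)^\ast$. The equation
\begin{equation}\label{eq:problem}
Ax=y^\dagger,\quad x\in\ell^1,
\end{equation}
may have many solutions, so we put
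\[
m^\dagger:=\inf\{\|x\|:Ax=y^\dagger\},\qquad
S:=\{x\in\ell^1:Ax=y^\dagger,\ \|x\|=m^\dagger\}.
\]
Following \cite{Fle16}, we measure errors by the distance to the set $S$ of norm minimizing solutions. The decay of these solutions is described by
\[
\tau_n:=\sup_{w\in S}\sum_{k=n+1}^\infty|w_k|.
\]
A sequence is \emph{sparse} if its support is finite.

For data with $\|y^\delta-y^\dagger\|_Y\leq\delta$, an exponent $p>1$ and $\alpha>0$, the Tikhonov functional is
\[
T_\alpha^\delta(x):=\|Ax-y^\delta\|_Y^p+\alpha\|x\|.
\]
For general $A$ it need not have minimizers, see \cite{FleHof25}. We therefore call $\xad\in\ell^1$ a \emph{regularized solution} whenever
\begin{equation}\label{eq:reg}
T_\alpha^\delta(\xad)\leq\delta^p+\alpha m^\dagger.
\end{equation}
Every minimizer satisfies \eqref{eq:reg}, and so does every element at which $T_\alpha^\delta$ is not larger than at a point of $S$. The parameter is chosen either a priori, where $\alpha\sim a(\delta)$ stands for $c_1a(\delta)\leq\alpha\leq c_2a(\delta)$ with $c_1,c_2>0$, or by the discrepancy principle
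\begin{equation}\label{eq:dp}
\delta\leq\|A\xad-y^\delta\|_Y\leq\kappa\delta.
\end{equation}
An \emph{index function} is a continuous, concave, non-decreasing function on $[0,\infty)$ which vanishes at zero and is positive elsewhere.

Linear rates for sparse solutions were characterized in \cite{GraHalSch11} by a source condition and restricted injectivity; in finite dimensions these follow from uniqueness of the norm minimizing solution. Non-sparse solutions were treated in \cite{BurFleHof13,FleHofVes16} under assumptions on the range of $A^\ast$. Flemming and Gerth \cite{FleGer18} removed these assumptions for injective, sequentially weak*-to-weak continuous operators. They proved the rate
\begin{equation}\label{eq:FG}
\varphi(\delta)=2\inf_{n\in\bbN}(\tau_n+\gamma_n\delta),
\end{equation}
where the $\gamma_n$ depend on the operator but not on the solution. Gerth and Hofmann \cite{GerHof17} extended this to injective weak*-to-weak* continuous operators. Converse results for operators with two-sided smoothing estimates are in \cite{MilHoh21}.

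For non-injective operators, rates were derived in \cite{Fle16} from source-type conditions, see also \cite{Fle18}. Whether such conditions hold automatically was left open in \cite[Section~5]{FleGer18}. The general existence theorem for variational source conditions in \cite{Fle17} gives no explicit rate, and it presupposes the desired inequality on the solution set of the equation. We shall see that this inequality is the crucial point and that it can fail.

We assume neither injectivity nor continuity in a weak topology, but only the following.

\begin{condition}\label{cond}
Every sequence $(x^{(j)})_{j\in\bbN}$ in $\ell^1$ with $Ax^{(j)}\to y^\dagger$ and $\limsup_j\|x^{(j)}\|\leq m^\dagger$ has a norm convergent subsequence.
\end{condition}

This is the property on which the usual convergence proof for Tikhonov regularization rests. In Section~\ref{sc:bidual} we show that it is necessary for the convergence of all regularized solutions \eqref{eq:reg}, that it holds for every weak*-to-weak or weak*-to-weak* continuous operator, and that it implies $S\neq\emptyset$ and $\tau_n\to0$.

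The null space enters our estimate through the \emph{angle function}
\begin{equation}\label{eq:D}
D(\lambda):=\sup_{u\in L}\bigl(\lambda\dist(u,S)-\|u\|+m^\dagger\bigr),\qquad\lambda\in(0,1],
\end{equation}
where
\[
L:=\{u\in(\ell^\infty)^\ast:A^{\ast\ast}u=y^\dagger\}.
\]
Under either of the two continuity assumptions, it is enough to take the supremum over the solutions of \eqref{eq:problem}. We say that the \emph{angle condition} holds if $D(\lambda)=0$ for some $\lambda$.

\begin{theorem}\label{th:main}
For every bounded linear operator $A:\ell^1\to Y$ there are numbers $\gamma_n(\eps)\geq0$, $n\in\bbN$, $\eps>0$, depending only on $A$, with the following property. Let $y^\dagger$ satisfy Condition~\ref{cond} and put
\begin{equation}\label{eq:Phi}
\varphi_\lambda(t):=D(\lambda)+2\inf_{n\in\bbN}\bigl(\tau_n+\gamma_n(\tfrac\lambda4)\,t\bigr),
\qquad
\Phi(t):=\inf_{\lambda\in(0,1]}\frac{\varphi_\lambda(t)}{\lambda}.
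\end{equation}
Then $\Phi$ is an index function, and
\[
\dist(\xad,S)\leq c\,\Phi(\delta)\qquad\text{for all }\delta>0
\]
holds under \eqref{eq:dp}. It also holds for $\alpha\sim\delta^p/\varphi_\lambda(\delta)$, where $\lambda=\lambda(\delta)$ is any number with $\varphi_\lambda(\delta)/\lambda\leq2\Phi(\delta)$. The constant $c$ depends only on $\kappa$, or on $p,c_1,c_2$, respectively.
\end{theorem}

The $\gamma_n(\eps)$ are defined in Lemma~\ref{lm:gamma}. Under the angle condition the estimate takes the form \eqref{eq:FG}.

\begin{corollary}\label{cor:angle}
Let Condition~\ref{cond} be satisfied. A variational source condition
\begin{equation}\label{eq:vsc}
\beta\dist(x,S)\leq\|x\|-m^\dagger+\varphi\bigl(\|Ax-y^\dagger\|_Y\bigr)\quad\text{for all }x\in\ell^1
\end{equation}
holds with some $\beta>0$ and some index function $\varphi$ if and only if the angle condition holds. If $D(\lambda)=0$, then one may take any $\beta\in(0,\lambda)$ and
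\[
\varphi(t)=2\inf_{n\in\bbN}\bigl(\tau_n+\gamma_n(\tfrac{\lambda-\beta}{2})\,t\bigr).
\]
In this case $\dist(\xad,S)\leq\frac c\beta\varphi(\delta)$ for $\alpha\sim\delta^p/\varphi(\delta)$ and under \eqref{eq:dp}.
\end{corollary}

In the settings of \cite{FleGer18,GerHof17} we have $D(1)=0$, so the corollary contains their rates.

Our lower bounds concern exact minimizers and hold for every parameter choice. For weak*-to-weak continuous $A$, where minimizers exist (see \cite[Section~2]{Fle16}), let
\[
E(\delta):=\sup_{\|y^\delta-y^\dagger\|_Y\leq\delta}\ \inf\bigl\{\dist(x,S):\alpha>0,\ x\text{ minimizes }T_\alpha^\delta\bigr\}.
\]

\begin{theorem}\label{th:sparse}
\begin{itemize}
\item[(i)] Let Condition~\ref{cond} be satisfied and let all elements of $S$ be sparse. Then $\tau_N=0$ for some $N$, the angle condition holds, and
\[
\dist(\xad,S)\leq C\delta\qquad\text{for all }\delta>0
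\]
for $\alpha\sim\delta^{p-1}$ and under \eqref{eq:dp}. The constant $C$ depends on $y^\dagger$ only through $N$.
\item[(ii)] If $A$ is sequentially weak*-to-weak continuous and $S$ contains a non-sparse element, then $E(\delta)/\delta\to\infty$ as $\delta\to0$.
\end{itemize}
Hence, for a sequentially weak*-to-weak continuous operator, the rate $\cO(\delta)$ is attained if and only if all norm minimizing solutions are sparse.
\end{theorem}

One might hope that \eqref{eq:FG} remains valid without injectivity, with $\gamma_n$ depending only on $A$. Then a bound on the $\tau_n$ would determine a rate. The next theorem shows that this is false.

\begin{theorem}\label{th:slow}
There is a sequentially weak*-to-weak continuous operator $A:\ell^1\to\ell^2$ with one-dimensional null space and the following property. For each index function $\psi$ there is a right-hand side $y^\dagger$ such that $S=\{x^\dagger\}$ with $|x^\dagger_k|\leq2^{-k/2}$, the angle condition fails, and
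\[
E(\delta)/\psi(\delta)\to\infty\qquad\text{as }\delta\to0.
\]
For another such right-hand side, both $E(\delta)$ and $\Phi(\delta)$ are of exact order $1/|\log\delta|$.
\end{theorem}

Section~\ref{sc:bidual} examines Condition~\ref{cond}. The upper bounds are proved in Sections~\ref{sc:vsc} and~\ref{sc:rates}, and the lower bounds in Section~\ref{sc:lower}. In Section~\ref{sc:remarks} we also answer the second open question of \cite{FleGer18}.

\section{The bidual equation and the angle function}\label{sc:bidual}

The use of $A^{\ast\ast}$ and of the splitting $(\ell^\infty)^\ast=\ell^1\oplus c_0^\perp$ is taken from \cite[Section~3]{FleGer18}. Let $e^{(k)}$ be the unit sequences and write $u_k:=\la u,e^{(k)}\ra$ for $u\in(\ell^\infty)^\ast$. For a finite set $I\subset\bbN$ put
\[
P_Iu:=\sum_{k\in I}u_ke^{(k)},\qquad Q_Iu:=u-P_Iu.
\]
We write $P_n,Q_n$ if $I=\{1,\ldots,n\}$. These maps are the adjoints of the coordinate projections in $\ell^\infty$. Hence they are weak*-to-weak* continuous, and
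\begin{equation}\label{eq:add}
\|u\|=\|P_Iu\|+\|Q_Iu\|.
\end{equation}
In particular, $x:=(u_k)_{k\in\bbN}$ belongs to $\ell^1$ and $v:=u-x$ belongs to $c_0^\perp$. Moreover,
\begin{equation}\label{eq:add2}
\|x+v\|=\|x\|+\|v\|\qquad\text{for all }x\in\ell^1,\ v\in c_0^\perp.
\end{equation}
This follows from \eqref{eq:add} for sparse $x$, and by density in general. From now on, weak* cluster points are taken in $(\ell^\infty)^\ast$. Every bounded sequence has one, by the Banach--Alaoglu theorem.

\begin{lemma}\label{lm:approx}
For each $u\in L$ there are $x^{(j)}\in\ell^1$ with $\|x^{(j)}\|\leq\|u\|$, $Ax^{(j)}\to y^\dagger$ and $x^{(j)}_k\to u_k$ for all $k$.
\end{lemma}

\begin{proof}
By Goldstine's theorem, $(y^\dagger,P_ju)$ lies in the weak closure of the convex set
\[
\{(Ax,P_jx):x\in\ell^1,\ \|x\|\leq\|u\|\}\subseteq Y\times\bbR^j.
\]
By Mazur's theorem it lies in the norm closure. Choose $x^{(j)}$ such that $(Ax^{(j)},P_jx^{(j)})$ approximates it up to $1/j$ in both entries.
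\end{proof}

\begin{proposition}\label{pr:cond}
Condition~\ref{cond} is equivalent to
\begin{equation}\label{eq:H}
\{u\in L:\|u\|\leq m^\dagger\}=S.
\end{equation}
It implies that $S$ is non-empty and compact, that $\tau_n\to0$, that $0\leq D(\lambda)\leq2\lambda m^\dagger$, and that $D(\lambda)/\lambda\to0$ as $\lambda\to0$.
\end{proposition}

\begin{proof}
Assume Condition~\ref{cond} and let $u=x+v\in L$ with $x\in\ell^1$, $v\in c_0^\perp$ and $\|u\|\leq m^\dagger$. The sequence from Lemma~\ref{lm:approx} has a norm convergent subsequence, whose limit must be $x$. Thus $Ax=y^\dagger$ and $\|x\|\geq m^\dagger$. By \eqref{eq:add2} we get $v=0$ and $u\in S$.

Now assume \eqref{eq:H}. Consider any sequence in $(\ell^\infty)^\ast$ with
\[
A^{\ast\ast}u^{(j)}\to y^\dagger,\qquad\limsup_j\|u^{(j)}\|\leq m^\dagger,
\]
and let $w$ be a weak* cluster point. Then $w\in L$ and $\|w\|\leq m^\dagger$, so $w\in S$. From \eqref{eq:add} and $\|P_nw\|=m^\dagger-\|Q_nw\|$ we obtain
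\[
\|u^{(j)}-w\|\leq\|u^{(j)}\|-m^\dagger+2\|P_n(u^{(j)}-w)\|+2\|Q_nw\|.
\]
Since $\liminf_j\|P_n(u^{(j)}-w)\|=0$ for each $n$ and $\|Q_nw\|\to0$, a subsequence of $(u^{(j)})$ converges in norm to $w$. This proves Condition~\ref{cond}. Applied to a minimizing sequence of solutions and to sequences in $S$, it shows that $S$ is non-empty and compact. Compactness gives $\tau_n\to0$.

Choosing $u\in S$ in \eqref{eq:D} yields $D(\lambda)\geq0$. For $u\in L$ we have $\|u\|\geq m^\dagger$ by \eqref{eq:H}, and $\dist(u,S)\leq\|u\|+m^\dagger$. This gives $D(\lambda)\leq2\lambda m^\dagger$.

Suppose that $D(\lambda)/\lambda$ does not tend to zero. Then there are $c>0$, $\lambda_j\to0$ and $u^{(j)}\in L$ with
\[
\dist(u^{(j)},S)\geq c+(\|u^{(j)}\|-m^\dagger)/\lambda_j.
\]
It follows that $\|u^{(j)}\|-m^\dagger\leq\lambda_j(\|u^{(j)}\|+m^\dagger)$, so $\|u^{(j)}\|\to m^\dagger$. By the previous paragraph a subsequence converges to a point of $S$. This contradicts $\dist(u^{(j)},S)\geq c$.
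\end{proof}

Condition~\ref{cond} cannot be dispensed with. If it fails, take a sequence violating it. After multiplication by factors tending to one we may assume $\|x^{(j)}\|\leq m^\dagger$. Then $x^{(j)}$ satisfies \eqref{eq:reg} for the exact data $y^\dagger$, the noise level $\|Ax^{(j)}-y^\dagger\|_Y+1/j$ and every $\alpha>0$. So for every parameter choice $\alpha(\delta,y^\delta)$ there are regularized solutions without a convergent subsequence.

\begin{lemma}\label{lm:cont}
Let $A$ be sequentially weak*-to-weak continuous, or let $Y=Z^\ast$ and let $A$ be sequentially weak*-to-weak* continuous. Then Condition~\ref{cond} holds for every $y^\dagger$, and the supremum in \eqref{eq:D} may be restricted to $L\cap\ell^1$. If $A$ is also injective, then $D(1)=0$.
\end{lemma}

\begin{proof}
Let $\eta\in Y^\ast$ in the first case and $\eta\in Z$ in the second. Then $[A^\ast\eta]_k=\la\eta,Ae^{(k)}\ra\to0$, that is, $A^\ast\eta\in c_0$. For $u=x+v\in L$ with $x\in\ell^1$ and $v\in c_0^\perp$ we get
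\[
\la\eta,y^\dagger\ra=\la u,A^\ast\eta\ra=\la\eta,Ax\ra.
\]
These $\eta$ separate the points of $Y$, so $Ax=y^\dagger$. By \eqref{eq:add2} we have $\|u\|=\|x\|+\|v\|$, which gives \eqref{eq:H}. Also $\dist(u,S)=\dist(x,S)+\|v\|$, and since $\lambda\leq1$ the other assertions follow.
\end{proof}

Even among injective operators, Condition~\ref{cond} covers new cases.

\begin{example}
Define $A:\ell^1\to\ell^2$ by $Ae^{(1)}=e^{(1)}$ and $Ae^{(k)}=\frac12e^{(1)}+\frac1ke^{(k)}$ for $k\geq2$. This operator is injective. It has neither continuity property, because $Ae^{(k)}\to\frac12e^{(1)}$. With $\mathbf1=(1,1,\ldots)$ we have $A^{\ast\ast}v=\frac12\la v,\mathbf1\ra e^{(1)}$ for $v\in c_0^\perp$. So for $y^\dagger=Ax^\dagger$ the set $L$ consists of the elements
\[
u=x^\dagger-\tfrac12\la v,\mathbf1\ra e^{(1)}+v,\qquad v\in c_0^\perp.
\]
They satisfy $\|u\|-m^\dagger\geq\frac12\|v\|\geq\frac13\|u-x^\dagger\|$. Hence \eqref{eq:H} holds and $D(\frac13)=0$, and Corollary~\ref{cor:angle} gives the rate \eqref{eq:FG} for every $x^\dagger$.
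\end{example}

\section{Proof part I: variational source condition}\label{sc:vsc}

The proof in \cite{FleGer18} constructs source elements which control the first $n$ components of $h$ by $Ah$. This is impossible if $A$ has a null space. Instead we compare $h$ with an element of the null space $\cN(A^{\ast\ast})$ which has almost the same first $n$ components and whose remainder is hardly larger. With $s_+:=\max\{s,0\}$, put
\[
\rho_n(h):=\inf_{z\in\cN(A^{\ast\ast})}\Bigl(\|P_n(h-z)\|+\bigl(\|Q_nz\|-\|Q_nh\|\bigr)_+\Bigr),\qquad h\in\ell^1.
\]
The next lemma is proved by the compactness argument familiar from Ehrling's lemma. It plays the role of the robust null space property in compressed sensing \cite[Chapter~4]{FouRau13}, but holds for every operator.

\begin{lemma}\label{lm:gamma}
For each $n\in\bbN$ and each $\eps>0$ there is a smallest number $\gamma_n(\eps)\geq0$ such that
\[
\rho_n(h)\leq\eps\|h\|+\gamma_n(\eps)\|Ah\|_Y\qquad\text{for all }h\in\ell^1.
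\]
\end{lemma}

\begin{proof}
The admissible constants form a closed set, so we only have to find one. The functional $\rho_n$ is positively homogeneous, and $z=0$ shows $\rho_n(h)\leq\|h\|$. If no constant works, there are $h^{(j)}$ of norm one with
\[
1\geq\rho_n(h^{(j)})>\eps+j\|Ah^{(j)}\|_Y.
\]
Then $Ah^{(j)}\to0$. Passing to a subsequence, we may assume that $P_nh^{(j)}$ converges and that $\|Q_nh^{(j)}\|\to q$. A weak* cluster point $z$ of this subsequence satisfies
\[
A^{\ast\ast}z=0,\qquad P_nz=\lim_jP_nh^{(j)},\qquad\|Q_nz\|\leq q.
\]
Inserting $z$ in the definition of $\rho_n$ gives $\rho_n(h^{(j)})\to0$, a contradiction.
\end{proof}

We now extend the inequality that defines $D$ from $L$ to all of $\ell^1$. Measuring the violation of a variational source condition by a supremum is an idea from \cite{FleHof10,Fle17}. There the factor in front of the residual is varied, whereas here we vary the factor in front of the error.

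\begin{proposition}\label{pr:vsc}
Let $S\neq\emptyset$ and $\lambda\in(0,1]$.
\begin{itemize}
\item[(i)] For all $\eps>0$, $n\in\bbN$ and $x\in\ell^1$,
\begin{equation}\label{eq:master}
(\lambda-2\eps)\dist(x,S)\leq\|x\|-m^\dagger+D(\lambda)+2\tau_n+2\gamma_n(\eps)\|Ax-y^\dagger\|_Y.
\end{equation}
\item[(ii)] Let $\tau_n\to0$ and let $f:[0,\infty)\to\bbR$ be continuous. If
\[
\lambda\dist(x,S)\leq\|x\|-m^\dagger+f\bigl(\|Ax-y^\dagger\|_Y\bigr)\quad\text{for all }x\in\ell^1,
\]
then $D(\lambda)\leq f(0)$.
\end{itemize}
\end{proposition}

\begin{proof}
For $u\in(\ell^\infty)^\ast$ define
\begin{align*}
G(u)&:=\|u\|-\lambda\dist(u,S),\\
F_n(u)&:=\|P_nu\|-\lambda\dist(P_nu,P_nS)+(1-\lambda)\|Q_nu\|.
\end{align*}
Then $D(\lambda)=m^\dagger-\inf_LG$. For $w\in S$, the numbers $\|u-w\|$ and $\|P_n(u-w)\|+\|Q_nu\|$ differ by at most $\|Q_nw\|\leq\tau_n$. Therefore
\begin{equation}\label{eq:FG1}
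|F_n(u)-G(u)|\leq\lambda\tau_n.
\end{equation}
Since $0<\lambda\leq1$, we also have
\begin{equation}\label{eq:FG2}
F_n(u)-F_n(u')\leq2\|P_n(u-u')\|+(1-\lambda)\bigl(\|Q_nu\|-\|Q_nu'\|\bigr)
\end{equation}
for all $u,u'\in(\ell^\infty)^\ast$.

(i) Take $w\in S$ and $z\in\cN(A^{\ast\ast})$, and put $h:=x-w$ and $u:=w+z\in L$. Then $P_n(u-x)=P_n(z-h)$ and
\[
\|Q_nu\|-\|Q_nx\|\leq\|Q_nz\|-\|Q_nh\|+2\tau_n.
\]
By \eqref{eq:FG1} and \eqref{eq:FG2},
\begin{align*}
m^\dagger-D(\lambda)\leq G(u)
&\leq G(x)+2\lambda\tau_n+2(1-\lambda)\tau_n\\
&\qquad+2\|P_n(h-z)\|+2\bigl(\|Q_nz\|-\|Q_nh\|\bigr)_+.
\end{align*}
We take the infimum over $z$ and apply Lemma~\ref{lm:gamma}. As $Ah=Ax-y^\dagger$, this gives
\[
m^\dagger-D(\lambda)\leq G(x)+2\tau_n+2\eps\|x-w\|+2\gamma_n(\eps)\|Ax-y^\dagger\|_Y.
\]
The infimum over $w\in S$ yields \eqref{eq:master}.

(ii) Let $u\in L$ and let $x^{(j)}$ be as in Lemma~\ref{lm:approx}. The assumption gives $\liminf_jG(x^{(j)})\geq m^\dagger-f(0)$. For fixed $n$ we have $P_nx^{(j)}\to P_nu$, and hence $\limsup_j\|Q_nx^{(j)}\|\leq\|Q_nu\|$ by \eqref{eq:add}. So \eqref{eq:FG1} and \eqref{eq:FG2} imply
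\[
\limsup_jG(x^{(j)})\leq G(u)+2\tau_n.
\]
Letting $n\to\infty$ we obtain $G(u)\geq m^\dagger-f(0)$, as claimed.
\end{proof}

The angle condition says that $S$ is a set of weak sharp minima of the norm on $L$, in the sense of \cite{BurFer93}. To verify it for sparse solutions we use Hoffman's error bound \cite{Hof52}: for each real matrix $B$ there is a constant $H$ such that
\[
\dist\bigl(v,\{v':Bv'\leq b\}\bigr)\leq H\|(Bv-b)_+\|
\]
for all $v$ and all $b$ for which the polyhedron is non-empty. The constant depends on $B$ and on the chosen norms, but not on $b$.

\begin{proposition}\label{pr:sparse}
Let Condition~\ref{cond} be satisfied and let all elements of $S$ be sparse. Then $\tau_N=0$ for some $N$, and $D(\lambda)=0$ for some $\lambda\in(0,1]$ which depends only on $A$ and $N$.
\end{proposition}

\begin{proof}
The midpoint of two elements of $S$ is a solution and has norm at least $m^\dagger$. So two elements of $S$ never have opposite signs in the same component. Let $I$ be the union of the supports of the elements of $S$, and for each $k\in I$ pick an element of $S$ which is non-zero at $k$. A convex series of these elements with positive weights converges to some $x^\circ\in S$ with support $I$. By assumption $I$ is finite, say $I\subseteq\{1,\ldots,N\}$.

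Put $\sigma:=\sgn x^\circ$ and
\[
g(z):=\la\sigma,P_Iz\ra+\|Q_Iz\|,\qquad V:=\{z\in\cN(A):Q_Iz=0\}.
\]
For each $z\in(\ell^\infty)^\ast$ and all sufficiently small $s>0$ we have
\begin{equation}\label{eq:dir}
\|x^\circ+sz\|=m^\dagger+sg(z).
\end{equation}
Hence \eqref{eq:H} shows that $g\geq0$ on $\cN(A^{\ast\ast})$. It also shows that $g(z)=0$ with $z\in\cN(A^{\ast\ast})$ forces $x^\circ+sz\in S$, and thus $z\in V$. On $V$ the functional $g$ is linear and non-negative, so it vanishes there. Consequently $g$ is invariant under translation by elements of $V$.

We claim that there is $a>0$ with
\begin{equation}\label{eq:g}
g(z)\geq a\dist(z,V)\qquad\text{for all }z\in\cN(A^{\ast\ast}).
\end{equation}
Let $W$ be a complement of $V$ in $\bbR^I$. By the invariance of $g$, it suffices to prove $g(z)\geq a\|z\|$ for those $z\in\cN(A^{\ast\ast})$ with $P_Iz\in W$. If this fails, there are such elements $z^{(j)}$ with $\|z^{(j)}\|=1$ and $g(z^{(j)})\to0$, and we may assume that $P_Iz^{(j)}$ converges. A weak* cluster point $z$ belongs to $\cN(A^{\ast\ast})$ and satisfies $P_Iz\in W$. By weak* lower semicontinuity $g(z)\leq0$, so $z\in V\cap W=\{0\}$. But then $P_Iz^{(j)}\to0$ and
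\[
g(z^{(j)})=\la\sigma,P_Iz^{(j)}\ra+1-\|P_Iz^{(j)}\|\to1.
\]
This contradiction proves \eqref{eq:g}.

Now let $u\in L$, $z:=u-x^\circ$ and $\nu(u):=\sum_{k\in I}(-\sigma_ku_k)_+$. Then
\begin{equation}\label{eq:excess}
\|u\|-m^\dagger=g(z)+2\nu(u).
\end{equation}
By \eqref{eq:g} there is $v\in x^\circ+V$ with $\|u-v\|\leq g(z)/a$. Since $\la\sigma,\cdot\ra$ vanishes on $V$, we have
\[
S=x^\circ+\{z'\in V:-\sigma_kz'_k\leq|x^\circ_k|\text{ for all }k\in I\}.
\]
Hoffman's bound in the finite-dimensional space $V$ gives
\[
\dist(v,S)\leq H\nu(v)\leq H\bigl(\nu(u)+\|u-v\|\bigr).
\]
Together with \eqref{eq:excess} we obtain
\[
\dist(u,S)\leq\frac{1+H}{a}\,g(z)+H\nu(u)
\leq\max\Bigl\{1,\frac{1+H}{a},\frac H2\Bigr\}\bigl(\|u\|-m^\dagger\bigr).
\]
Thus $D(\lambda)=0$ if $\lambda$ is at most the reciprocal of this maximum. The constants $a$ and $H$ can be chosen in terms of $A$ and $\sigma$ alone, and only finitely many sign patterns $\sigma$ are supported in $\{1,\ldots,N\}$.
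\end{proof}

\section{Proof part II: convergence rates}\label{sc:rates}

The passage from a variational source condition to an error estimate is standard, see \cite{HofMat12} and \cite[Section~4]{FleGer18}. We need it for functions which may be positive at zero, so we include the argument.

\begin{proposition}\label{pr:rates}
Let $\beta>0$ and let $f:[0,\infty)\to[0,\infty)$ be concave and non-decreasing with
\[
\beta\dist(x,S)\leq\|x\|-m^\dagger+f\bigl(\|Ax-y^\dagger\|_Y\bigr)\quad\text{for all }x\in\ell^1.
\]
Then $f(\delta)>0$ for $\delta>0$, and every regularized solution satisfies
\[
\beta\dist(\xad,S)\leq
\begin{cases}
(1+\kappa)f(\delta)&\text{under \eqref{eq:dp}},\\[2pt]
\bigl(1+c_1^{-1}+c_2^{1/(p-1)}\bigr)f(\delta)&\text{if }\alpha\sim\delta^p/f(\delta).
\end{cases}
\]
\end{proposition}

\begin{proof}
Concavity and $f(0)\geq0$ give $f(st)\leq sf(t)$ for $s\geq1$. Choosing $x=0$ yields $f(\|y^\dagger\|_Y)\geq m^\dagger>0$, so $f$ is positive on $(0,\infty)$.

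Put $r:=\|A\xad-y^\delta\|_Y/\delta$. Then $\|A\xad-y^\dagger\|_Y\leq(1+r)\delta$, and \eqref{eq:reg} reads $\|\xad\|-m^\dagger\leq(1-r^p)\delta^p/\alpha$. Hence
\[
\beta\dist(\xad,S)\leq\frac{\delta^p}{\alpha}(1-r^p)+(1+r)f(\delta).
\]
Under \eqref{eq:dp} we have $1\leq r\leq\kappa$, and the first bound follows. If $\alpha=a\delta^p/f(\delta)$ with $a\in[c_1,c_2]$, then the right-hand side equals $(1+1/a+r-r^p/a)f(\delta)$. The term $r-r^p/a$ is at most $r$, and it is non-positive for $r\geq a^{1/(p-1)}$. This gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\eps=\lambda/4$ in \eqref{eq:master} and pass to the infimum over $n$. This shows that Proposition~\ref{pr:rates} applies with $\beta=\lambda/2$ and $f=\varphi_\lambda$, for every $\lambda\in(0,1]$. Under \eqref{eq:dp} we minimize over $\lambda$ and get $c=2(1+\kappa)$. For the a priori choice we get $c=4(1+c_1^{-1}+c_2^{1/(p-1)})$.

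The function $\Phi$ is an infimum of non-negative, non-decreasing affine functions. So it is concave, non-decreasing and upper semicontinuous. Proposition~\ref{pr:cond} gives $\Phi(0)=0$, and continuity follows. Finally, $\varphi_\lambda(\|y^\dagger\|_Y)\geq m^\dagger$ for all $\lambda$, so $\Phi$ is positive on $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:angle}]
If \eqref{eq:vsc} holds, then Proposition~\ref{pr:vsc}(ii) gives $D(\min\{\beta,1\})=0$. If $D(\lambda)=0$, then \eqref{eq:master} with $\eps=(\lambda-\beta)/2$ gives \eqref{eq:vsc} with the stated $\varphi$. This is an index function for the same reasons as $\Phi$. The error estimate follows from Proposition~\ref{pr:rates}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sparse}(i)]
Take $N$ and $\lambda$ from Proposition~\ref{pr:sparse}. By \eqref{eq:master}, Proposition~\ref{pr:rates} applies with $\beta=\lambda/2$ and $f(t)=2\gamma_N(\lambda/4)\,t$. Both depend only on $A$ and $N$, and $\delta^p/f(\delta)$ is a constant multiple of $\delta^{p-1}$.
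\end{proof}

\section{Proof part III: lower bounds}\label{sc:lower}

That a linear rate forces a source condition goes back to \cite{GraHalSch11}. The following direct argument works in every Banach space $Y$ and for all parameter choices at once.

\begin{proof}[Proof of Theorem~\ref{th:sparse}(ii)]
Let $w\in S$ be non-sparse and let $\eps>0$. Along the support of $w$, the sequence $(\sgn w_k)Ae^{(k)}$ converges weakly to zero. By Mazur's theorem there is a finite convex combination $v$ of the corresponding elements $(\sgn w_k)e^{(k)}$ with $\|Av\|_Y\leq\eps$. For all sufficiently small $s>0$ we have $\|w-sv\|=m^\dagger-s$.

For small $\delta$ put $s:=\delta/\eps$ and $y^\delta:=A(w-sv)$. Then $\|y^\delta-y^\dagger\|_Y\leq\delta$. For every $\alpha>0$, each minimizer $x$ of $T_\alpha^\delta$ satisfies
\[
\alpha\|x\|\leq T_\alpha^\delta(w-sv)=\alpha(m^\dagger-s).
\]
Therefore $\dist(x,S)\geq m^\dagger-\|x\|\geq\delta/\eps$. So $\liminf_{\delta\to0}E(\delta)/\delta\geq1/\eps$, and $\eps$ was arbitrary.
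\end{proof}

Note that one sparse element in $S$ is not enough. Let $A:\ell^1\to\ell^2$ be the restriction of the orthogonal projector with null space spanned by $z=(1,-\frac12,-\frac14,\ldots)$. For $y^\dagger=Ae^{(1)}$ we have $S=\{e^{(1)}-sz:0\leq s\leq1\}$, and the linear rate fails.

\begin{proof}[Proof of Theorem~\ref{th:slow}]
Define $\zeta\in\ell^1$ by $\zeta_{2k-1}=2^{-k}$ and $\zeta_{2k}=-2^{-k}$. Then $\|\zeta\|=2$ and $\|\zeta\|_{\ell^2}^2=\frac23$. Let $A$ be the restriction to $\ell^1$ of the orthogonal projector in $\ell^2$ onto $\{\zeta\}^\perp$. It is sequentially weak*-to-weak continuous, and its null space is spanned by $\zeta$. Given positive numbers $1\geq b_1\geq b_2\geq\ldots$ tending to zero, put
\[
x^\dagger_{2k-1}:=0,\qquad x^\dagger_{2k}:=2^{-k}b_k,\qquad y^\dagger:=Ax^\dagger.
\]

\emph{The solution set.} A direct calculation gives
\begin{equation}\label{eq:line}
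\|x^\dagger+s\zeta\|-\|x^\dagger\|=
\begin{cases}
2|s|,&s\leq0,\\
2\sum_{k=1}^\infty2^{-k}(s-b_k)_+,&s>0.
\end{cases}
\end{equation}
This is positive for $s\neq0$, so $S=\{x^\dagger\}$. By dominated convergence it is $o(s)$ as $s\downarrow0$, whereas $\dist(x^\dagger+s\zeta,S)=2|s|$. So the angle condition fails.

\emph{Lower bound.} We show that
\begin{equation}\label{eq:lower}
E(\delta)\geq b_n/4\qquad\text{for }\delta\geq2^{-n}.
\end{equation}
Define $\tilde x$ like $x^\dagger$, but with $\tilde b_k:=\max\{b_k,b_n\}$ in place of $b_k$, and let $y^\delta:=A\tilde x\neq0$. Then
\[
\|y^\delta-y^\dagger\|_{\ell^2}\leq\|\tilde x-x^\dagger\|\leq2^{-n}.
\]
Let $\alpha>0$ be arbitrary, let $x$ minimize $T_\alpha^\delta$, and put $r:=Ax-y^\delta$. If $r=0$, the optimality condition would give $0\in\partial\|\cdot\|(x)$, hence $x=0$ and $y^\delta=0$. So $r\neq0$. Since $A^\ast r=r$, the optimality condition reads
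\[
-r\in\theta\,\partial\|\cdot\|(x),\qquad\theta:=\tfrac\alpha p\|r\|_{\ell^2}^{2-p}>0.
\]
As $r=A(x-\tilde x)$, there is $s\in\bbR$ with $v:=x-r=\tilde x+s\zeta$. With $\chi(t):=\max\{-\theta,\min\{t,\theta\}\}$, the inclusion says that $-r_k=\chi(v_k)$ and $x_k=v_k-\chi(v_k)$ for all $k$. Orthogonality of $r$ and $\zeta$ now gives
\[
\sum_{k=1}^\infty2^{-k}\Bigl(\chi\bigl(2^{-k}s\bigr)-\chi\bigl(2^{-k}(\tilde b_k-s)\bigr)\Bigr)=0.
\]
Suppose that $s<b_n/2$. Then $s<\tilde b_k-s$ for all $k$, so no summand is positive. For large $k$ both arguments of $\chi$ lie in $(-\theta,\theta)$, and the summand is negative. This is impossible, so $s\geq b_n/2$. Consequently
\[
x_2\leq(v_2)_+=\tfrac12(b_1-s)_+\leq x_2^\dagger-\tfrac14b_n,
\]
which proves \eqref{eq:lower}.

Given $\psi$, choose $b_n:=\min\{1,\psi(2^{1-n})^{1/2}\}$. For $2^{-n}\leq\delta<2^{1-n}$ we obtain $E(\delta)/\psi(\delta)\geq b_n/(4\psi(2^{1-n}))$, which tends to infinity.

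\emph{Upper bound.} Let $j\in\bbN$ and $\lambda:=2^{1-j}=\sum_{k\geq j}2^{-k}$. By Lemma~\ref{lm:cont} and \eqref{eq:line},
\[
D(\lambda)\leq\sup_{s>0}\bigl(2\lambda s-2\lambda(s-b_j)_+\bigr)=2\lambda b_j.
\]
For $h\in\ell^1$, the element $z:=h-Ah$ equals $s\zeta$ with $|s|\leq\frac34\|h\|$. Hence
\[
\rho_{2i}(h)\leq\|P_{2i}Ah\|+\|Q_{2i}z\|\leq\sqrt{2i}\,\|Ah\|_{\ell^2}+\tfrac32\,2^{-i}\|h\|.
\]
For $i=j+2$ this gives $\gamma_{2i}(\lambda/4)\leq\sqrt{2j+4}$, and we have $\tau_{2i}\leq\lambda b_j/8$. Therefore
\[
\Phi(\delta)\leq3b_j+2^j\sqrt{2j+4}\,\delta.
\]
Now let $b_k=1/k$ and $2^{-n}\leq\delta<2^{1-n}$. The choice $j=\lceil n/2\rceil$ gives $\Phi(\delta)=\cO(1/n)$. On the other hand, \eqref{eq:lower} and Theorem~\ref{th:main} give $1/(4n)\leq E(\delta)\leq c\,\Phi(\delta)$. This proves the last assertion.
\end{proof}

\section{Remarks and open questions}\label{sc:remarks}

By Theorem~\ref{th:slow} and Corollary~\ref{cor:angle}, a variational source condition \eqref{eq:vsc} need not exist, even if the norm minimizing solution is unique. So source-type conditions that imply one, such as those in \cite{Fle16}, are not automatically satisfied. It is stated without proof in \cite[Section~4.4]{Fle17} that the existence theorem of that paper applies to non-injective $\ell^1$-regularization. For variational source conditions on $\ell^1$, or on a neighborhood of $S$, this requires the angle condition as an extra hypothesis, as \eqref{eq:line} shows. The need for some assumption on angles was anticipated in \cite[Section~5]{FleGer18}.

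In the situation of Theorem~\ref{th:sparse}(i), on the other hand, a strict source condition does hold automatically. We use the notation from the proof of Proposition~\ref{pr:sparse} and put $\beta=\lambda/2$ and $\gamma=\gamma_N(\lambda/4)$. Insert $x=x^\circ+sh$ with small $s>0$ into \eqref{eq:master}. By \eqref{eq:dir} and $\dist(x,S)\geq s\|Q_Ih\|$ we get
\[
-\la\sigma,h\ra\leq(1-\beta)\|Q_Ih\|+2\gamma\|Ah\|_Y\qquad\text{for all }h\in\ell^1.
\]
The Hahn--Banach theorem in $\ell^1\times Y$ then yields $\eta\in Y^\ast$ with $[A^\ast\eta]_k=\sigma_k$ for $k\in I$ and $|[A^\ast\eta]_k|\leq1-\beta$ for $k\notin I$.

For injective weak*-to-weak continuous $A$ we have $\cN(A^{\ast\ast})=c_0^\perp$, and so $\rho_n(h)=\|P_nh\|$. In this case our constants are optimal. Indeed, suppose that \eqref{eq:vsc} holds with $\beta=1-2\eps$ and $\varphi(t)=2\gamma t$ for all solutions $x^\dagger$ supported in $\{1,\ldots,n\}$. Taking $x^\dagger=-P_nh$ and $x=Q_nh$ gives $\|P_nh\|\leq\eps\|h\|+\gamma\|Ah\|_Y$, that is, $\gamma\geq\gamma_n(\eps)$.

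The constants used in \cite{FleGer18} depend on a parameter $\mu\in(0,1)$. Their best value is
\[
\Gamma_n(\mu):=\max_{\xi\in\{-1,0,1\}^n}\inf\bigl\{\|\eta\|_{Y^\ast}:[A^\ast\eta]_k=\xi_k\text{ for }k\leq n,\ |[A^\ast\eta]_k|\leq\mu\text{ for }k>n\bigr\}.
\]
The second open question in \cite{FleGer18} is whether $\mu$ affects the growth of these numbers as $n\to\infty$. It does, and the effect can be arbitrarily large.

\begin{proposition}
Let $\mu_0\in(0,1)$ and let $(M_n)_{n\in\bbN}$ be an increasing sequence. There is an injective, sequentially weak*-to-weak continuous operator $A:\ell^1\to\ell^2$ such that, for all $n$,
\[
\Gamma_n(\mu)\leq2n^{3/2}\quad\text{if }\mu\geq\mu_0,\qquad
\Gamma_n(\mu)\geq(\mu_0-\mu)M_n\quad\text{if }\mu<\mu_0.
\]
\end{proposition}

\begin{proof}
Choose even integers $k_1<k_2<\ldots$ with $k_m>\max\{2m,M_{2m}\}$. Put
\[
Ae^{(k_m)}:=\mu_0e^{(2m-1)}+k_m^{-1}e^{(k_m)},
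\]
and $Ae^{(k)}:=e^{(k)}$ for all other $k$. This operator is injective and extends boundedly to $\ell^2$, so it is sequentially weak*-to-weak continuous. We have $[A^\ast\eta]_{k_m}=\mu_0\eta_{2m-1}+\eta_{k_m}/k_m$, and $[A^\ast\eta]_k=\eta_k$ for all other $k$.

Let $\mu\geq\mu_0$. Given $\xi$, put $\eta_{k_m}:=k_m(\xi_{k_m}-\mu_0\xi_{2m-1})$ if $k_m\leq n$, put $\eta_k:=\xi_k$ for the other $k\leq n$, and put $\eta_k:=0$ for $k>n$. This $\eta$ is admissible and $|\eta_k|\leq2n$, which gives the upper bound.

Let $\mu<\mu_0$ and $m:=\lceil n/2\rceil$, so that $2m-1\leq n<k_m$. For $\xi=e^{(2m-1)}$, every admissible $\eta$ satisfies $|\mu_0+\eta_{k_m}/k_m|\leq\mu$. Hence $\|\eta\|_{\ell^2}\geq(\mu_0-\mu)k_m\geq(\mu_0-\mu)M_n$.
\end{proof}

Two questions remain open. First, $\Phi$ has the exact order of the error in the sparse case for weak*-to-weak continuous operators and in the last example of Theorem~\ref{th:slow}, but we do not claim this for every $A$ and $y^\dagger$. Like \eqref{eq:FG}, it depends on the ordering of the components, and we know no explicit formula for the order of $E(\delta)$ in general. Second, we proved necessity of Condition~\ref{cond} for the class \eqref{eq:reg}. We have not characterized convergence of the exact minimizers alone for operators without a continuity property.

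\end{document}
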